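# Never Straight: A Sharp Threshold for Rectified Flow with Any Number of Rectifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rectified flow (RF) is retrained on its own output in the hope that its trajectories become straight. Pham, Roy, Rinaldo and Sarkar proved that two rounds suffice for strongly log-concave targets of condition number at most $e^{4\pi}$, and that two rounds can fail above this value in dimension $d\ge3$. They left further rounds open. We show that further rounds do not raise the threshold. For every $d\ge3$ and $\varepsilon>0$, there is a single smooth, strongly log-concave target of condition number below $e^{4\pi}+\varepsilon$ for which $K$-RF is non-straight for every $K$. Uniqueness for the ODEs of the later rounds is not assumed. We also show that no fixed number of rounds suffices for finite isotropic Gaussian mixtures. Finally, the restriction $d\ge3$ is necessary: in the plane, the threshold is strictly larger than $e^{4\pi}$.

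**Keywords:** rectified flows; reflow; log-concave measures; Gaussian mixtures; caustics.

## 1 Introduction

Many generative models produce samples by integrating an ODE from Gaussian noise to data. Their cost depends on how curved the trajectories are, since a straight trajectory needs only one Euler step. Rectified flow [8] reduces this curvature by iteration.

**Rectified flows.** Given a coupling $(X_0,X_1)$, put $X_t=(1-t)X_0+tX_1$ and
$$v(t,z)=\mathbb E[X_1-X_0\mid X_t=z].$$
The endpoints of the solutions of $\dot Z_t=v(t,Z_t)$ form a new coupling with the same marginals. Starting from independent $X_0\sim\mathcal N(0,\mathrm{Id})$ and $X_1\sim p_1$, the $K$-th flow obtained in this way is called $K$-RF.

Consider targets $p_1\propto e^{-V}$ with $V$ smooth and
$$m\,\mathrm{Id}\preceq\nabla^2V\preceq L\,\mathrm{Id},\qquad 0<m<L<\infty. \tag{1.1}$$
Pham, Roy, Rinaldo and Sarkar [10] showed that 2-RF is straight when $L/m\le e^{4\pi}$, and that this constant is optimal for 2-RF when $d\ge3$. Their work leaves two questions.

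(i) When two rounds fail, do three rounds succeed, or some other finite number?

(ii) Is $e^{4\pi}$ also the threshold in the plane?

Our contributions are as follows.

1. For $d\ge3$, there are targets arbitrarily close to the threshold for which no finite number of rounds gives a straight flow (Theorem 3.1). Thus $e^{4\pi}$ is the sharp constant for every $K\ge2$, even if $K$ may depend on the target.
2. For every $K$, some finite isotropic Gaussian mixture remains non-straight through $K$ rounds (Theorem 3.2).
3. The answer to (ii) is negative (Theorem 4.1).

The main tool is a criterion under which non-straightness survives any number of rectifications (Proposition 3.1).

**Notation.** We write $\gamma$ for the standard Gaussian measure and its density, and $\xi$ for a vector with this law when it appears inside an expectation. The ball of radius $r$ about the origin is $B_r$, and $R_\theta$ is the planar rotation by $\theta$. We set $\delta_n=2^{-n}$. A sequence of smooth functions is $O(\delta_n^\infty)$ if each of its derivatives is $O(\delta_n^j)$ for every $j$, uniformly on compact sets.

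## 2 Background and Preliminaries

### 2.1 Straight couplings and reflow sequences

Let $\Gamma$ be the law of $(X_0,X_1)$, with finite second moments, and let $\rho_t$ be the law of $X_t$. The coupling is *straight* if
$$S(\Gamma):=\int_0^1\mathbb E\,|X_1-X_0-v(t,X_t)|^2\,dt=0 .$$
This is equivalent to straightness of the flow obtained by rectifying $\Gamma$ [8; 10, Lemma 2.1].

After the first round, $v$ may be discontinuous. We therefore use the weak rectifications of Chambolle and Hertrich [3]. A *rectification* of $\Gamma$ is the law of $(Z_0,Z_1)$, where $Z$ is any random absolutely continuous curve such that $Z_t\sim\rho_t$ for every $t$ and $\dot Z_t=v(t,Z_t)$ for almost every $t$. Such a curve exists by the superposition principle [1, Theorem 8.2.1]. When the ODE is well posed, this is the usual rectification.

A *reflow sequence* for $p_1$ is a sequence $(\Gamma_k)_{k\ge0}$ in which $\Gamma_0=\gamma\otimes p_1$ and each $\Gamma_{k+1}$ is a rectification of $\Gamma_k$. Thus $K$-RF is straight exactly when $S(\Gamma_{K-1})=0$. Applying the same invertible affine map to both endpoints preserves straightness and commutes with rectification.

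A *chord* of $\Gamma$ is a path $t\mapsto(1-t)x+ty$ with $(x,y)\in\operatorname{supp}\Gamma$. We call $x$ its *label* and $y-x$ its *velocity*. The sample paths of $Z$ are called *trajectories*. After discarding a null set of them, we have two properties.

- **(T1)** For almost every $t$, the vector $\dot Z_t$ lies in the closed convex hull of the velocities of the chords through $(Z_t,t)$.
- **(T2)** A trajectory spends zero time in each of countably many prescribed $\rho_t(dz)\,dt$-null sets.

### 2.2 The first rectification

Let $p_1\propto e^{-U}\gamma$, and put $Q_af(q)=\mathbb Ef(aq+\sqrt{1-a^2}\,\xi)$. Divide $Z_t$ by $(t^2+(1-t)^2)^{1/2}$ and use $a=t(t^2+(1-t)^2)^{-1/2}$ as time. Then 1-RF becomes the flow of Kim and Milman [7]:
$$q'=b^U(a,q):=-\frac{Q_a(e^{-U}\nabla U)(q)}{Q_a(e^{-U})(q)},\qquad 0\le a\le1. \tag{2.1}$$
Its law at time $a$ is proportional to $Q_a(e^{-U})\gamma$. The coupling $\Gamma_1$ is carried by the graph of its time-one map $T$.

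If $|\cdot|^2/2+U$ satisfies (1.1), the Brascamp–Lieb and Cramér–Rao inequalities give [10, Appendix B]
$$g_L(a)\,\mathrm{Id}\preceq D_qb^U\preceq g_m(a)\,\mathrm{Id},\qquad g_c(a)=\frac{a(1-c)}{a^2+c(1-a^2)},\qquad\int_0^1g_c=-\tfrac12\log c . \tag{2.2}$$
We also use the rotation estimate of [10, proof of Theorem 3.1]. Suppose a velocity field has a symmetric Jacobian between $\lambda_-(a)\mathrm{Id}$ and $\lambda_+(a)\mathrm{Id}$. Then the difference of two solutions turns through an angle of at most $\frac12\int(\lambda_+-\lambda_-)$.

**Related work.** Liu, Gong and Liu [8] proved that the defects $S(\Gamma_k)$ are summable. Bansal et al. [2] obtained straightness of 2-RF under a monotonicity condition on $T$, which Pierret et al. [11] showed can fail. Hertrich, Chambolle and Delon [5] studied invariances and fixed points of rectification. Chambolle and Hertrich [3] studied its limit points and discussed termination after finitely many steps.

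The closest work is [10]. From it we take the rotation estimate, the explicitly solvable rotating Gaussian flow, and the idea of using one slowly varying coordinate as a clock. Its non-straightness criterion concerns the smooth map $T$ and does not apply to later rounds. Our local analysis uses the cubic normal form of Chester, Friedman and Ursell [4]. Similar three-stream computations are used for "pancakes" in cosmology [12], and we borrow that term.

## 3 Non-straightness after any number of rectifications

### 3.1 A criterion for persistent non-straightness

Let $F_\delta:\mathbb R^d\to\mathbb R^d$ be smooth in $(x,\delta)$ for $\delta$ near $0$. Put
$$\mathcal H_\delta(x,t)=\big((1-t)x+tF_\delta(x),\,t\big),\qquad J_\delta=\det D\mathcal H_\delta .$$

**Definition 1.** The family $(F_\delta)$ is *admissible* if there are a nondegenerate compact interval $I$ and a smooth $\tau:I\to(0,1)$ with $\tau'$ nowhere zero, such that:

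- **(I)** $\mathcal H_0$ is a homeomorphism of $\mathbb R^d\times[0,1]$ onto itself.
- **(II)** $J_0\ge0$, with zero set $\Sigma=\{x_1\in I,\ t=\tau(x_1)\}$. At each point of $\Sigma$, the kernel of $D\mathcal H_0$ is a line on which $dx_1\ne0$.
- **(III)** At $\delta=0$ and on $\Sigma$, we have $\partial_t^2J>0$, $\partial_\delta J=0$ and $\partial_\delta^2J<0$.

**Proposition 3.1.** *Let $(F_\delta)$ be admissible. For each $n$, let $\Gamma^n_1,\Gamma^n_2,\dots$ be couplings, each a rectification of the preceding one. Assume the following.*

*(a) We have $\Gamma_1^n=(\mathrm{id},F^n)_\#(p_n\,dx)$, where $F^n-F_{\delta_n}$ and $c_np_n-p$ are $O(\delta_n^\infty)$, for some constants $c_n$ and some smooth $p>0$.*

*(b) For every $k$ and $r$ there is $r'$ such that, for large $n$, each chord of $\Gamma^n_k$ that meets $B_r$ lies in $B_{r'}$.*

*Then, for every $k$, we have $S(\Gamma^n_k)>0$ for all sufficiently large $n$.*

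For small $\delta$, the chords of $F_\delta$ cross inside a thin pancake. Since $\tau'\neq0$, this pancake sweeps through the labels as time passes. The crossing is caused by a term of order $\delta^2$ in $J_\delta$. A cancellation shows that one rectification changes the map by only $O(\delta^3)$, so the crossing survives. At the edges of the pancake we need only uniform convergence. The proof is in Appendix A.

### 3.2 Smooth and strongly log-concave data

**Theorem 3.1.** *For every $d\ge3$ and $\varepsilon>0$, there is $V\in C^\infty(\mathbb R^d)$ satisfying (1.1) with $L/m<e^{4\pi}+\varepsilon$ such that every reflow sequence for $p_1\propto e^{-V}$ satisfies*
$$S(\Gamma_k)>0\qquad\text{for all }k\ge1 .$$

This extends [10, Theorem 4.1] from $k=1$ to all $k$, for one and the same target. The constant is optimal, because $\Gamma_1$ is straight whenever $L/m\le e^{4\pi}$ [10, Theorem 3.2 and Proposition 5.1].

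The proof has two parts. Appendix B produces an admissible planar family from time-dependent potentials. Appendix C places copies of this family, with $\delta=\delta_n$, along the third coordinate axis. For each $k$, all sufficiently distant copies still contain crossings after $k$ rounds.

### 3.3 Gaussian mixture models

**Theorem 3.2.** *For every $d\ge3$ and $K\ge1$, there is a finite mixture $p_1=\sum_j\pi_j\,\mathcal N(\mu_j,\sigma^2\mathrm{Id})$ such that every reflow sequence satisfies $S(\Gamma_k)>0$ for $1\le k\le K$.*

The case $K=1$ is contained in [10, Theorem 4.2]. Unlike that result, Theorem 3.2 gives no bound on the separation of the means. The proof is in Appendix D.

## 4 The role of the dimension

In dimension one, $T$ is increasing and $\Gamma_1$ is straight. In the plane, the extremal rotation cannot be approached.

**Theorem 4.1.** *There is $\kappa_2>e^{4\pi}$ such that, for $d=2$, the coupling $\Gamma_1$ is straight for every target satisfying (1.1) with $L/m\le\kappa_2$.*

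The proof is in Appendix E. Together, Theorems 3.1 and 4.1 show that $e^{4\pi}$ is the sharp threshold if and only if $d\ge3$, whatever number $K\ge2$ of rounds is allowed.

## 5 Conclusion

For strongly log-concave data in dimension at least three, additional rounds do not improve the worst-case condition for exact straightness. Our crossings occur far in the tails, and we give no quantitative lower bound on $S(\Gamma_k)$.

Three questions remain open. We do not know whether the mixture threshold $\max_{i,j}|\mu_i-\mu_j|^2=16\pi\sigma^2$ of [10] stays sharp beyond two rounds. We have not determined the planar threshold, or proved that it is finite. Finally, we do not know whether some target becomes straight after finitely many rounds without being straight after two.

# Appendix

## A Proof of Proposition 3.1

We use the following normal form [6, Theorem 7.5.13]. Let $f(u,y)$ be smooth near the origin, with $u\in\mathbb R$ and $f_u=f_{uu}=0<f_{uuu}$ at the origin. Then, locally,
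$$f=w^3/3-\mu(y)w+c(y),$$
where $w(u,y)$, $\mu$ and $c$ are smooth, $w(0,0)=\mu(0)=0$, and $w_u>0$.

Choose a smooth $\chi$ supported in $(3/4,5/4)$ with $\chi(1)=1$. By (a), the family
$$F^{(1)}(x,\delta)=F_\delta(x)+\sum_n\chi(\delta/\delta_n)\,(F^n-F_{\delta_n})(x)$$
is smooth. It equals $F^n$ at $\delta=\delta_n$, and it agrees with $F_\delta$ to infinite order at $\delta=0$. In the same way, we obtain a smooth $p(x,\delta)$ with $p(\cdot,\delta_n)=c_np_n$ and $p(\cdot,0)=p$.

We prove two statements by induction on $k$.

- $(A_k)$ For every compact $Q$, we have $\sup\{|y-F_0(x)|:(x,y)\in\operatorname{supp}\Gamma^n_k,\ x\in Q\}\to0$.
- $(B_k)$ Every $x^0$ with $x^0_1\in\operatorname{int}I$ has a neighborhood $O$ and a smooth map $F^{(k)}(x,\delta)=F_\delta(x)+O(\delta^3)$ such that, for large $n$, the part of $\Gamma^n_k$ over $O$ is carried by the graph of $F^{(k)}(\cdot,\delta_n)$.

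Both hold for $k=1$. Assume that they hold for $k$. Write $\mathcal H_0^{-1}(z,t)=(\ell(z,t),t)$ and $v_0=(F_0-\mathrm{id})\circ\ell$. By (b), $(A_k)$ and (I), uniformly on compact sets,
$$\text{every chord of }\Gamma^n_k\text{ through }(z,t)\text{ has label }\ell(z,t)+o(1)\text{ and velocity }v_0(z,t)+o(1). \tag{A.1}$$

*Step 1: Normal form.* Fix $x^0$ as in $(B_k)$ and put $t_0=\tau(x^0_1)$. In Steps 1 and 2, $\mathcal H_\delta$ and $J_\delta$ are formed from $F^{(k)}$. This does not affect (II) or (III).

Choose linear coordinates $(\zeta,y)\in\mathbb R\times\mathbb R^d$ on space-time such that $t$ is a component of $y$ and $y\circ\mathcal H_0$ is a submersion at $(x^0,t_0)$. By (II), $u=x_1$ and $y\circ\mathcal H_\delta$ are coordinates near $(x^0,t_0)$. In these coordinates,
$$\mathcal H_\delta(u,y)=(f(u,y,\delta),y),$$
and $f_u$ is a nonvanishing multiple of $J_\delta$.

By (II) and (III), $J_0$ is a smooth positive multiple of $(t-\tau(u))^2$. Since $\tau'\ne0$, the normal form applies with parameters $(y,\delta)$, after a possible change of sign of $\zeta$. Subtracting $c(y,\delta)$ from $\zeta$, we get
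$$\zeta=w^3/3-\mu(y,\delta)w,\qquad w^2-\mu=EJ_\delta,$$
with $E$ smooth and nonvanishing.

At $\delta=0$, the right side of the second identity has a double zero at $u=\tau^{-1}(t)$. Hence $w=\mu=0$ there, and $E>0$. For general $\delta$, the point with coordinates $(\tau^{-1}(t),y)$ still lies on $\Sigma$. At that point $w=O(\delta)$, and (III) gives $J_\delta=-c'\delta^2+O(\delta^3)$ with $c'>0$. Therefore
$$\mu=\delta^2\beta(y,\delta)^2$$
for a smooth function $\beta>0$.

Let $(W,Y)$ be the density of the vector measure $p(x,\delta)\,\partial_t\,dx\,dt$ in the coordinates $(w,y)$. Its integral curves are the chords. Since $\partial_t$ is transverse to $\Sigma$, we have $W\ne0$. Changing the signs of both $w$ and $\zeta$ if necessary, we may assume $W>0$.

*Step 2: Crossing the pancake.* Put $\omega=w/(\delta\beta)$ and $\nu=\zeta/(\delta\beta)^3$, so that $\nu=\omega^3/3-\omega$. In the coordinates $(\omega,y)$, the density becomes
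$$\begin{aligned}\widehat W&=W-\delta\omega\,\nabla\beta\cdot Y=W_0+\delta(W_1+\omega W_2)+O(\delta^2),\\ \widehat Y&=\delta\beta Y=\delta Y_0+\delta^2(Y_1+\omega Y_2)+O(\delta^3).\end{aligned} \tag{A.2}$$
The coefficients depend only on $y$, and $W_0>0$. For $|\omega|\le3$, these functions are smooth through $\delta=0$.

Now let $\delta=\delta_n$ with $n$ large. By (A.1), there is a fixed neighborhood $\mathcal U$ of $\mathcal H_0(x^0,t_0)$ through which only chords from our coordinate patch pass. Within $\mathcal U$, each point with $|\nu|>2/3$ lies on one chord, and trajectories follow chords there. Each point of the *pancake* $|\nu|<2/3$ lies on three chords, corresponding to roots $\omega_1<\omega_2<\omega_3$.

These three sheets have positive densities. Their velocities $(z-x)/t$ are distinct, since their labels are distinct. Hence
$$S(\Gamma^n_k)>0\quad\text{for large }n .$$
It remains to complete the induction.

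The space-time field $(v,1)$ is a positive multiple of the density of the pushed-forward vector measure. In the pancake, with $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1)$, this density in the coordinates $(\nu,y)$ is
$$\Big(\sum_i\epsilon_i\widehat W(\omega_i,y),\ \sum_i\epsilon_i\widehat Y(\omega_i,y)\frac{d\omega_i}{d\nu}\Big). \tag{A.3}$$
Its first component is $W_0+O(\delta)>0$. The first component is also positive on the single sheet where $2/3<|\nu|\le6$. The faces $\nu=\pm2/3$ are null for $\rho_t(dz)\,dt$. By (T2), $\nu$ is therefore strictly increasing along each trajectory while $|\nu|\le6$. In particular, a trajectory crosses the pancake at most once during a visit to $\mathcal U$.

Parametrize the crossing by $s=-2\omega_2$, which increases from $-2$ to $2$. The other roots are
$$\omega_{1,3}=\frac s4\mp\frac{\sqrt3}4\sqrt{16-s^2},$$
and they are smooth on $[-2,2]$. We have
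$$\sum_i\epsilon_i=1,\qquad\sum_i\epsilon_i\omega_i=s,\qquad\sum_i\epsilon_i\omega_i^2=6-\frac{s^2}2 .$$
Thus (A.2) and (A.3) give an equation that is smooth up to $s=\pm2$ and through $\delta=0$:
$$\frac{dy}{ds}=\frac{\delta Y_0+\delta^2(Y_1+\lambda sY_2)}{W_0+\delta(W_1+sW_2)}+O(\delta^3),\qquad\lambda=-\tfrac12 . \tag{A.4}$$
A chord parametrized by $s=\omega$ satisfies (A.4) with $\lambda=1$.

Consider solutions of these two equations with the same value at $s=-2$. Each moves by $O(\delta)$, and they stay within $O(\delta^2)$ of each other. Their difference at $s=2$ is therefore
$$-\frac32\,\delta^2\,\frac{Y_2}{W_0}\big(y(-2)\big)\int_{-2}^2s\,ds+O(\delta^3)=O(\delta^3).$$
Since $W>0$, the points at which a chord meets $w=\pm2\delta\beta$ depend smoothly on its label and on $\delta$. Consequently, a trajectory that enters on the chord with label $x$ leaves on the chord with label
$$\Psi(x,\delta)=x+O(\delta^3), \tag{A.5}$$
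where $\Psi$ is smooth. During any part of the crossing, it moves by $O(\delta)$.

*Step 3: Proof of $(A_{k+1})$.* Take trajectories $Z^n$ for $\Gamma^n_k$ with $Z^n_0\to x$. Stop them when they leave a large ball whose interior contains the segment $[x,F_0(x)]$. By (T1) and (A.1), a subsequence converges uniformly to a solution $Z$ of $\dot Z=v_0(Z,t)$, up to its exit time.

The function $\ell_t=\ell(Z_t,t)$ is continuous. If $(\ell_t,t)\notin\Sigma$, then $\mathcal H_0$ is a local diffeomorphism there, and $\ell_t$ is locally constant.

Suppose that $(\ell_t,t)\in\Sigma$ with first coordinate in $\operatorname{int}I$. By Step 2, near this time $Z^n$ consists of at most two pieces of chords, joined by an arc of size $O(\delta_n)$. So $\ell_t$ is again locally constant.

The only remaining times are the two points of $\tau(\partial I)$. By continuity, $\ell_t\equiv x$. Hence no stopping occurs for large $n$, and $Z^n$ converges uniformly to the chord from $x$ to $F_0(x)$. This proves $(A_{k+1})$.

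*Step 4: Proof of $(B_{k+1})$.* Choose $r>0$ so small that the $F_0$-chord of $x^0$ lies in $\mathcal U$ for $|t-t_0|\le r$. For $|t-t_0|\ge r$ and small $\delta$, the map $(1-t)\mathrm{id}+tF^{(k)}(\cdot,\delta)$ is a diffeomorphism on a fixed small ball about $x^0$. By (A.1), only labels from this ball pass through a sufficiently thin tube around the chord of $x^0$.

By Step 3, for large $n$ every trajectory starting in a small neighborhood of $x^0$ stays in this tube. It therefore follows its chord, crosses the pancake once, and then follows the chord given by (A.5). So $(B_{k+1})$ holds with
$$F^{(k+1)}(x,\delta)=F^{(k)}(\Psi(x,\delta),\delta)=F_\delta(x)+O(\delta^3).\qquad\square$$

## B Construction of an admissible family

A *schedule* is a family of potentials $U(\cdot,a)$ on $\mathbb R^2$, piecewise smooth in $a\in[0,1]$. Its *map* is the time-one map of $q'=b^{U(\cdot,a)}(a,q)$.

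### B.1 Prescribing a one-dimensional flow

**Lemma B.1.** *Fix $a\in(0,1)$ and $M>0$. Let $f:\mathbb R\to\mathbb R$ be smooth, with $f-\mathrm{id}$ supported in $[-M,M]$ and $\eta=\|f-\mathrm{id}\|_{C^3}$ sufficiently small. Then there is $\psi$, bounded together with all its derivatives and with $\|\psi\|_{C^2}\le C\eta$, such that the flow of $b^\psi$ from time $a$ to time $1$ equals $f$. If $f$ depends smoothly on a parameter, so does $\psi$.*

**Proof.** Define $\mathcal Lg$ by $f_\#(Q_ag\cdot\gamma)=\mathcal Lg\cdot\gamma$. Explicitly,
$$\mathcal Lg=\Big(\frac{\gamma\,Q_ag}{(\gamma\circ f)f'}\Big)\circ f^{-1}.$$
The operator $Q_a$ is bounded from $L^2(\gamma)$ to $C^j[-M,M]$ for every $j$. Hence $(\mathcal L-Q_a)g$ is smooth, is supported in $[-M,M]$, has mean zero, and has $C^2$ norm at most $C\eta\|g\|_{L^2(\gamma)}$.

On mean-zero functions, $Q_a$ has norm $a$. For small $\eta$, the operator $\mathcal L$ therefore has a unique fixed point $g$ of mean one, and $\|g\|_{L^2(\gamma)}\le2$. This fixed point depends smoothly on parameters in $L^2(\gamma)$. The identity $g=\mathcal Lg$ then gives joint smoothness.

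With $r=(\mathcal L-Q_a)g$, we have $g=1+\sum_{i\ge0}Q_{a^i}r$. Since $(Q_cr)^{(j)}=c^jQ_c(r^{(j)})$, all derivatives of $g$ of order $j\ge1$ are bounded, and the first two are $O(\eta)$. Also,
$$|Q_cr(q)|\le C\eta\min\Big\{c(1+|q|),\ \frac1{c|q|}\Big\}.$$
The first bound holds because $r$ is Lipschitz and has mean zero. The second follows from its compact support and Markov's inequality. Summing over $c=a^i$ gives $\|g-1\|_\infty\le C\eta$.

Put $\psi=-\log g$. Both $f$ and the flow of $b^\psi$ are increasing maps from $Q_ag\cdot\gamma$ to $g\gamma$, so they coincide. $\square$

### B.2 The schedule

Fix $m<1<L$ with $L/m>e^{4\pi}$, and put $r=(g_m-g_L)/2$. By (2.2), $\int_0^1r>\pi$. Choose $0<a_1<a_2<1$ such that $\theta(a)=\int_{a_1}^ar$ satisfies $\theta(a_2)=\pi$. For $\Theta<\pi$ close to $\pi$, define $a_\Theta$ by $\theta(a_\Theta)=\Theta$. We use the schedule
$$U_\delta(x,a)=\begin{cases}\eta\cos x_1,&0\le a<a_1,\\ \frac12x^\top\big(R_{\theta(a)}\operatorname{diag}(m,L)R_{-\theta(a)}-\mathrm{Id}\big)x,&a_1\le a<a_\Theta,\\ 0,&a_\Theta\le a<a_2,\\ \psi_\delta(e_*\cdot x),&a_2\le a\le1.\end{cases} \tag{B.1}$$

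**Lemma B.2.** *One can choose $\Theta<\pi$, $\eta>0$, a unit vector $e_*$, and a smooth family $\psi_\delta$ of functions as in Lemma B.1, with the following properties. The potentials (B.1) satisfy $m\,\mathrm{Id}\preceq\mathrm{Id}+\nabla_x^2U_\delta\preceq L\,\mathrm{Id}$. If $\Phi_\delta$ is the map of the schedule and $h_\delta$ is any smooth family of functions on $\mathbb R^2$, then*
$$F_\delta(x,z,x')=(\Phi_\delta(x),\,z+h_\delta(x),\,x'),\qquad(x,z,x')\in\mathbb R^2\times\mathbb R\times\mathbb R^{d-3}, \tag{B.2}$$
*is admissible.*

**Proof.** *Step 1: The three nontrivial stages.* The first stage has map $x\mapsto x+\varphi_1(x_1)e_1$. By (2.1), uniformly on $\mathbb R$ and with all derivatives,
$$\varphi_1(u)=\eta\int_0^{a_1}e^{-(1-a^2)/2}\sin(au)\,da+O(\eta^2).$$
For small $\eta$, it follows that $\varphi_1''<0$ on $I=[1,2]$.

The second stage is linear, with matrix field $R_\theta\operatorname{diag}(g_m,g_L)R_{-\theta}$. As in [10, Appendix D], its map is explicit:
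$$A=\varrho_\Theta R_\Theta(\mathrm{Id}+\Theta N),\qquad N=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad\varrho_\Theta=\exp\int_{a_1}^{a_\Theta}\frac{g_m+g_L}2 .$$
To check this, differentiate and use $\theta'=r$, $N^2=0$ and $R_{\pi/2}+N=\operatorname{diag}(1,-1)$. We have $\det A=\varrho_\Theta^2$ and
$$\operatorname{tr}A=2\varrho_\Theta(\cos\Theta+\Theta\sin\Theta).$$
So $A$ has nonreal eigenvalues when $\Theta$ is slightly smaller than $\pi$. At $\Theta=\pi$, it has the double eigenvalue $-\varrho_\pi$.

Let $e_*$ be the unit normal to $Ae_2$ for which $s=e_*\cdot Ae_1>0$. Then $e_*\cdot Ax=sx_1$. Given a function $\varphi_2$ supported in $[0,5]$ and small in $C^3$, define $f$ by
$$f\big(s(u+\varphi_1(u))\big)=s(u+\varphi_1(u))+\varphi_2(u).$$
Lemma B.1 provides a potential for the last stage, small in $C^2$, that applies $f$ in the direction $e_*$. The map of the whole schedule is then
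$$\Phi(x)=Ax+\varphi_1(x_1)Ae_1+\varphi_2(x_1)e_* . \tag{B.3}$$

*Step 2: Choice of $\varphi_2$.* With $\alpha=\varphi_1'$ and $\beta=\varphi_2'$, we have $D\Phi=A+(\alpha Ae_1+\beta e_*)e_1^\top$. Put
$$\lambda=-\tfrac12\operatorname{tr}D\Phi,\qquad\Delta=\lambda^2-\det D\Phi .$$
These are smooth functions of $(\Theta,\alpha,\beta)$, equal to $(\varrho_\pi,0)$ at $(\pi,0,0)$.

At this point, $Ae_1$ is parallel to $(1+\pi,-\pi)$ and $e_*$ is parallel to $(\pi-1,\pi)$. These vectors are independent. Since $A_{12}=-\pi\varrho_\pi\ne0$, the map $(\alpha,\beta)\mapsto(\lambda,\Delta)$ is a local diffeomorphism. Moreover,
$$\partial_\beta\Delta=-\pi\varrho_\pi\,e_*\cdot(1,1)\ne0 .$$
Hence we can solve for $\beta=B(\Theta,\alpha,\Delta)$, with $B$ smooth and $B(\pi,0,0)=0$. With $\Delta$ held fixed, the derivative of $\lambda$ in $\alpha$ is nonzero.

First choose $\Theta<\pi$ close to $\pi$. Then choose $\eta$ so small that $\Delta(\Theta,\varphi_1'(u),0)$ is negative and bounded away from zero on $\mathbb R$.

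Fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $[0,3]$ and equal to $1$ exactly on $I$. Fix also a smooth $\tilde\chi\ge0$ supported in $[4,5]$ with integral one. Define $\varphi_2$, supported in $[0,5]$, by
$$\varphi_2'(u)=\chi(u)B(\Theta,\varphi_1'(u),\delta^2)-c_\delta\tilde\chi(u),\qquad c_\delta=\int\chi\,B(\Theta,\varphi_1',\delta^2).$$
This function is as small in $C^3$ as we wish, so Step 1 applies and the Hessian bounds hold.

On $I$ we have $\Delta=\delta^2$ and $\lambda=\lambda_0(u)+O(\delta^2)$, where $\lambda_0>0$ and $\lambda_0'\ne0$. At $\delta=0$, both $B(\Theta,\varphi_1',0)$ and $c_0$ have the sign of $\partial_\beta\Delta$. Monotonicity in $\beta$ therefore gives $\Delta<0$ outside $I$.

*Step 3: Admissibility.* The map (B.2) is triangular, so
$$J_\delta=(1-t-t\lambda)^2-t^2\Delta .$$
With $\tau=1/(1+\lambda_0)$, this gives (III) and the zero set in (II). Put $c_t=(1-t)e_2+tAe_2$. This vector never vanishes, because its first component is $tA_{12}$ and $c_0=e_2$. It is the second column of $(1-t)\mathrm{Id}+tD\Phi_0$, so the kernel condition in (II) follows.

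For (I), write $H_t=(1-t)\mathrm{id}+t\Phi_0$, so that $H_t(x)=H_t(x_1,0)+x_2c_t$. The derivative of $\det(H_t(x_1,0),c_t)$ in $x_1$ is $J_0$. It is nonnegative, vanishes at most once, and is bounded away from zero at infinity. Thus $H_t$ is bijective.

Finally, $\Phi_0-A$ is bounded and $A$ has no real eigenvalue. So the maps $H_t$ are proper uniformly in $t$, and (I) follows. $\square$

## C Proof of Theorem 3.1

Choose $m'<m<1<L<L'$ with $L/m>e^{4\pi}$ and $L'/m'<e^{4\pi}+\varepsilon$. Take the schedule from Lemma B.2 and put $\varepsilon_n=\delta_n^n$. All indices $n$ below are sufficiently large. We write points as $(x,z,x')$ and call $z$ the *height*. The target will be standard Gaussian in $x'$, so $T$ fixes $x'$, and we omit it from the formulas.

*Step 1: Cutting off the schedule.* Let $\chi$ be a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Multiply $U_{\delta_n}$ by $\chi_\ell(x)=\chi(\log|x|/\log\ell)$. Since
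$$|x||\nabla\chi_\ell|+|x|^2|\nabla^2\chi_\ell|=O(1/\log\ell),$$
the new Hessian is $\chi_\ell\nabla^2U_{\delta_n}+o(1)$, uniformly in $x$ and $a$. The Hessian bounds thus hold up to $o(1)$.

As $\ell\to\infty$, the map of the cut-off schedule converges to $\Phi_{\delta_n}$ in $C^\infty_{\rm loc}$. This follows from dominated convergence in (2.1). Indeed, the factors $e^{-U}$ are bounded by $C\exp(C|y|+(1-m')|y|^2/2)$, and the derivatives of the potentials have uniform polynomial bounds.

Fix a large $\ell=\ell_n\ge n$, and let $G_n$ be the map of the cut-off second stage alone. It is odd, and it is bi-Lipschitz uniformly in $n$ by (2.2). By the rotation estimate, it turns differences by at most $\Theta+o(1)$, which we may take below $(\Theta+\pi)/2<\pi$. Hence $H^n_t=(1-t)\mathrm{id}+tG_n$ is a diffeomorphism satisfying
$$|H^n_t(x)-H^n_t(\tilde x)|\ge c|x-\tilde x|, \tag{C.1}$$
with $c>0$ independent of $n$ and $t$. The other stages have uniformly bounded velocities, since their potentials have uniformly bounded gradients.

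Extend the cut-off schedule by its last potential for $a\in[1,2]$. Set it to zero for $a>2$ and for $a$ below a small positive number, and mollify in $a$. This preserves the Hessian bounds. It changes the map by an arbitrarily small amount in $C^n(\mathbb R^2)$.

We obtain $U_n\in C_c^\infty(\mathbb R^2\times(0,3))$ with the following properties.

- The spectrum of $\mathrm{Id}+\nabla_x^2U_n$ lies in a compact subinterval of $(m',L')$.
- We have $U_n(x,a)=\psi_{\delta_n}(e_*\cdot x)$ for $|x|\le n$ and $a$ in a fixed neighborhood of $1$.
- The map $\widetilde\Phi_n$ of the schedule $U_n$ satisfies, with $C$ independent of $n$,
$$\|\widetilde\Phi_n-\Phi_{\delta_n}\|_{C^n(B_n)}\le\varepsilon_n,\qquad\sup_{\mathbb R^2}|\widetilde\Phi_n-G_n|\le C. \tag{C.2}$$

*Step 2: The target.* Put
$$U(x,z)=\sum_nU_n(x,z/R_n),\qquad V=\tfrac12|\cdot|^2+U .$$
We choose the numbers $R_n\ge1/\varepsilon_n$ inductively. If they grow fast enough, the summands have disjoint supports, $|\partial_zU|\le1$, and $m'\mathrm{Id}\preceq\nabla^2V\preceq L'\mathrm{Id}$. The same bounds hold for the partial sums $U^{\le n}$. Let $T^{\le n}$ be their endpoint maps. By (2.1), these maps and $T$ change heights by at most $1$.

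Fix the earlier terms and let $R_n\to\infty$. The potentials $U^{\le n}$ stay bounded together with all derivatives. For fixed $a>0$ and $\xi=(\xi_x,\xi_z)$,
$$U^{\le n}\Big(a(x,R_n+z)+\sqrt{1-a^2}\,\xi\Big)\longrightarrow U_n\Big(ax+\sqrt{1-a^2}\,\xi_x,\ a\Big).$$
The convergence holds with all derivatives, uniformly for $x\in\mathbb R^2$ and bounded $z$.

By dominated convergence in (2.1), the velocity at $(x,R_n+z)$ converges boundedly to $(b^{U_n(\cdot,a)}(a,x),0)$ in the same sense. Consequently,
$$T^{\le n}(x,R_n+z)-(0,R_n)\longrightarrow(\widetilde\Phi_n(x),z).$$
The same argument without the shift gives $T^{\le n}\to T^{\le n-1}$, with all derivatives, uniformly on each fixed slab of heights.

We may therefore choose $R_n$ so that the first error is at most $\varepsilon_n/2$ in $C^n(\{|z|\le n\})$, and the second is at most $\varepsilon_n$ in $C^n(\{|z|\le R_{n-1}+n\})$. Then $T^{\le n}$ converges with all derivatives on every slab. Its limit is $T$, because the velocities converge by dominated convergence and are uniformly Lipschitz. Summing the errors gives
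$$\big\|T(x,R_n+z)-(\widetilde\Phi_n(x),R_n+z)\big\|_{C^n(\mathbb R^2\times[-n,n])}\le\varepsilon_n . \tag{C.3}$$

Now let $(\Gamma_k)$ be any reflow sequence for this target. Let $\Gamma^n_k$ be the image of $\Gamma_k$ under the map
$$(x,z,x')\mapsto(x,\hat z,x'),\qquad\hat z=R_n(z-R_n),$$
applied to both endpoints. We check the hypotheses of Proposition 3.1.

*Step 3: Hypothesis (a).* The rescaled source density is proportional to
$$\exp\Big(-\frac{|x|^2+|x'|^2}2-\hat z-\frac{\hat z^2}{2R_n^2}\Big),$$
which has the required form. Write $T(x,R_n+z)=(T_x,\,R_n+z+w_n)$. Put $c_U=\log\int e^{-U}d\gamma$. The change of variables formula for $T$ reads
$$\Big(R_n+z+\frac{w_n}2\Big)w_n=\frac{|x|^2-|T_x|^2}2-U(T)+\log\det DT-c_U .$$
By (C.2) and (C.3), we have $w_n=O(\delta_n^\infty)$ and $T_x=\Phi_{\delta_n}+O(\delta_n^\infty)$. Hence
$$R_nw_n=h_{\delta_n}(x)+O(\delta_n^\infty), \tag{C.4}$$
where
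$$h_\delta=\frac{|x|^2-|\Phi_\delta|^2}2-\psi_\delta(e_*\cdot\Phi_\delta)+\log\det D\Phi_\delta-c_U .$$
This proves (a) for the admissible family (B.2).

*Step 4: Hypothesis (b).* We work in the original coordinates. The chords of $\Gamma_1$ have speed at most $2$ in every coordinate other than the first two. By (T1), the same holds for all $\Gamma_k$. So a trajectory meets only chords whose labels have height within $4$ of its initial height.

We claim that there are constants $C_k$, independent of $n$, with the following property. If a chord of $\Gamma_k$ has its label in the slab $|z-R_n|<n-4k$, then the planar parts $x,y$ of its endpoints satisfy
$$|y-G_n(x)|\le C_k . \tag{C.5}$$
For $k=1$, this follows from (C.2) and (C.3).

Assume the claim for $k$, and take a trajectory starting in the slab with index $k+1$. Write its planar part as $H^n_t(\ell_t)$. By (C.1) and (C.5), every chord through $(Z_t,t)$ has planar label within $C_k/c$ of $\ell_t$. Its planar velocity is therefore within a constant of $G_n(\ell_t)-\ell_t=(\partial_tH^n_t)(\ell_t)$. By (T1) and (C.1), $|\dot\ell_t|$ is bounded independently of $n$. The planar endpoints of the trajectory are $\ell_0$ and $G_n(\ell_1)$, so (C.5) holds for $k+1$.

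Let $B^n_r$ be the ball of radius $r$ about $(0,R_n,0)$. Since $G_n(0)=0$, the preceding bounds have the following consequence. For each $k$ and $r$ there is $r'$ such that, for large $n$, all chords of $\Gamma_k$ meeting $B^n_r$ and all trajectories starting in $B^n_r$ stay in $B^n_{r'}$.

By (C.4), the chords of $\Gamma_1$ meeting $B_r^n$ have vertical speed $O_r(1/R_n)$. The confinement just proved and (T1) give, by induction, the bound $O_{k,r}(1/R_n)$ for $\Gamma_k$. This is a bounded speed in the coordinate $\hat z$, and (b) follows.

By Proposition 3.1, for each $k$ the coupling $\Gamma^n_k$ is non-straight for large $n$. It is an affine image of $\Gamma_k$, so $S(\Gamma_k)>0$. $\square$

## D Proof of Theorem 3.2

Keep the notation of Appendix C, and regard the potentials as functions on $\mathbb R^d$. We construct one mixture for each $n$.

Choose $j$ large, and then $s<1$ close to $1$, so that the time-$s$ map $T^\circ$ of $b^{U^{\le j}}$ is within $\varepsilon_n/(2R_n)$ of $T$ in $C^n$ on the slab $|z-R_n|\le n$. Put $\sigma^2=1-s^2$. Let $Y$ take values in the grid $(h\mathbb Z\cap[-\Lambda,\Lambda])^d$, with weights proportional to $e^{-U^{\le j}}\gamma$. Then $sY+\sigma\xi$ is a finite isotropic mixture. Its endpoint map $\widetilde T$ is the time-$s$ map of
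$$b(a,q)=\frac{\langle y\rangle-aq}{1-a^2},$$
where the average is over the grid, with weights proportional to $\exp\big(-U^{\le j}(y)-|y-aq|^2/(2-2a^2)\big)$. Convergence of Riemann sums gives $\widetilde T\to T^\circ$ in $C^\infty_{\rm loc}$ as $h\to0$ and $\Lambda\to\infty$.

Since $U^{\le j}$ is bounded, these weights are comparable to a product of one-dimensional discrete Gaussians. Hence, for $h\le\sigma$ and $\Lambda\ge2$,
$$|b_i(a,q)|\le C\qquad\text{whenever }|q_i|\le\Lambda/2,$$
where $C$ depends only on $\sigma$ and $\|U^{\le j}\|_\infty$.

Put $M=R_n+n+2nC$. Choose $\Lambda>2(M+C)$ and $h$ such that $\widetilde T$ is within $\varepsilon_n/(2R_n)$ of $T^\circ$ in $C^n([-M,M]^d)$. Take any reflow sequence for this mixture, and rescale it as in Appendix C. Hypothesis (a) holds by Step 3 there.

For (b), we claim the following. If the $i$-th coordinate of a chord of $\Gamma_k$ takes a value of modulus below $M-(k-1)C$, then its speed in that coordinate is at most $C$. Indeed, by the intermediate value theorem, a curve takes every $i$-th coordinate value taken by the chord joining its endpoints. The claim for $k=1$ thus follows from the bound on $b_i$, and the induction step follows from (T1).

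Let $\Omega_k$ be the open cube of half-width $M-2kC$ about the origin. By the claim, a trajectory for $\Gamma_k$ starting in $\Omega_{k+1}$ meets only chords with labels in $\Omega_k$. For fixed $k,r$ and large $n$, every chord meeting $B^n_r$ also has its label in $\Omega_k$.

On $\Omega_1$, the map $\widetilde T$ satisfies all the bounds used for $T$ in Step 4 of Appendix C. That step therefore applies with each assertion about $\Gamma_k$ restricted to labels in $\Omega_k$. This proves (b).

If the theorem failed for some $K$, we could choose for each $n$ a reflow sequence with one of $\Gamma_1,\dots,\Gamma_K$ straight. This contradicts Proposition 3.1. $\square$

## E Proof of Theorem 4.1

Translating the target translates $T$, and dilating the target multiplies $T$ by a positive constant [5, Theorem 2]. Neither operation affects the injectivity of the family of maps $(1-t)\mathrm{id}+tT$. We may thus assume $mL=1$ and $\nabla V(0)=0$.

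It suffices to find $\kappa_2>e^{4\pi}$ and $c>0$ such that, whenever $L/m\le\kappa_2$, the matrix $DT$ turns every vector by at most $\pi-c$. Indeed, $|DT\,e|\ge L^{-1/2}|e|$ by (2.2), so the matrices $(1-t)\mathrm{Id}+tDT$ then have bounded inverses. By Hadamard's global inverse theorem, each $(1-t)\mathrm{id}+tT$ is injective. Hence $\Gamma_1$ is straight.

Suppose instead that there are potentials $V_n$ with $L_n/m_n\to e^{4\pi}$, and tangent vectors that are turned by angles tending to $\pi$. Write $(m,L)=(e^{-2\pi},e^{2\pi})$ for the limits of $(m_n,L_n)$.

*Step 1: The extremal rotation.* Use the variables $X=Z_t/t$ and $s=((1-t)/t)^2$. Put $u_s=-\log(p_1*\mathcal N(0,s\,\mathrm{Id}))$. The flow becomes $X'=\nabla u_s(X)/2$. Along the chosen trajectories, (2.2) shows that $B_n=\nabla^2u_s(X_n)$ satisfies
$$\frac{m_n}{1+m_ns}\,\mathrm{Id}\preceq B_n(s)\preceq\frac{L_n}{1+L_ns}\,\mathrm{Id} .$$
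Let $E_n(s)$ be the unit direction of the transported tangent vector, and let $\theta_n(s)$ be its angle. Then
$$|\theta_n'|=\tfrac12|E_n^\perp\cdot B_nE_n|\le r_n:=\frac14\Big(\frac{L_n}{1+L_ns}-\frac{m_n}{1+m_ns}\Big),\qquad\int_0^\infty r_n\to\pi .$$
After reflecting if necessary, $\int_0^\infty(r_n-\theta_n')\to0$.

For a given unit vector $E$, exactly one matrix in the allowed interval maximizes $E^\perp\cdot BE$. It has the two extreme eigenvalues, and its eigenvectors lie at angles $\pm\pi/4$ to $E$. Along a subsequence, therefore, $B_n\to B$ in $L^1_{\rm loc}$, where
$$B=\frac L{1+Ls}\,e_+e_+^\top+\frac m{1+ms}\,e_-e_-^\top \tag{E.1}$$
and the orthonormal frame $e_\pm(s)$ rotates smoothly with strictly positive speed.

Put $P_n=\nabla u_s(X_n)$ and $Y_n=X_n-sP_n$. These are the means of $\nabla V_n(y)$ and of $y$ under the posterior proportional to $\exp(-V_n(y)-|X_n-y|^2/2s)$. The posterior is uniformly strongly log-concave, so its central moments are uniformly bounded. Using $2\partial_su=\Delta u-|\nabla u|^2$, we obtain, locally uniformly in $s>0$,
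$$P_n'=-\tfrac12B_nP_n+O(1),\qquad P_n=\nabla V_n(Y_n)+O(1). \tag{E.2}$$

*Step 2: The case where $P_n(1)$ has a bounded subsequence.* Then $X_n(1)$ is bounded along it. Passing to a further subsequence, $V_n\to V$ in $C^1_{\rm loc}$ and $X_n\to X$. The functions $u_s$ converge smoothly for $s>0$, so $B(s)=\nabla^2u_s(X(s))$ for the limiting target.

We have $B=\mathrm{Id}/s-\operatorname{Cov}/s^2$, where $\operatorname{Cov}$ is the posterior covariance. By (E.1), the posterior variance of $e_+\cdot y$ equals $(L+1/s)^{-1}$. Integration by parts and the Cauchy–Schwarz inequality give
$$1\le\operatorname{Var}(e_+\cdot y)\,\big(\mathbb E\,\partial_{e_+}^2V+1/s\big).$$
Hence $\partial^2_{e_+(s)}V=L$ almost everywhere. This holds for two independent directions $e_+(s)$, and $\nabla^2V\preceq L\,\mathrm{Id}$. Thus $\nabla^2V=L\,\mathrm{Id}$ and $B$ is a scalar matrix, contradicting (E.1).

*Step 3: The case $\varrho_n=|P_n(1)|\to\infty$.* Along a subsequence, the functions $(V_n(\varrho_n\,\cdot)-V_n(0))/\varrho_n^2$ converge in $C^1_{\rm loc}$ to a function $W$ with $m\,\mathrm{Id}\preceq\nabla^2W\preceq L\,\mathrm{Id}$. By (E.2), $(P_n,Y_n)/\varrho_n$ converges to a smooth curve $(P,Y)$ with $P\ne0$ and
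$$P=\nabla W(Y),\qquad P'=-\tfrac12BP,\qquad Y'=-\tfrac12(\mathrm{Id}-sB)P .$$
Put $\alpha=P-mY$ and $\beta=LY-P$. By (E.1),
$$\alpha'=-\frac{L-m}{2(1+Ls)}(P\cdot e_+)\,e_+,\qquad\beta'=-\frac{L-m}{2(1+ms)}(P\cdot e_-)\,e_- . \tag{E.3}$$

The function $f=W-m|\cdot|^2/2$ is convex and has an $(L-m)$-Lipschitz gradient. Therefore [9, Theorem 2.1.5],
$$f(y_2)-f(y_1)-\nabla f(y_1)\cdot(y_2-y_1)\ge\frac{|\nabla f(y_2)-\nabla f(y_1)|^2}{2(L-m)} .$$
Apply this to $Y(s)$ and $Y(s+h)$, using $\nabla f(Y)=\alpha$ and $(L-m)Y=\alpha+\beta$. For small $h$ of either sign, we obtain
$$0\le\int_s^{s+h}\big(\alpha(s')-\alpha(s)\big)\cdot\beta'(s')\,ds'=\frac{h^3}6\,\alpha'(s)\cdot\beta''(s)+O(h^4).$$
The expansion uses $\alpha'\cdot\beta'\equiv0$. It follows that $\alpha'\cdot\beta''\equiv0$.

Since $e_+\cdot e_-'\ne0$, formula (E.3) now gives $(P\cdot e_+)(P\cdot e_-)\equiv0$. So $P(s)$ is always an eigenvector of $B(s)$. Then $P'$ is parallel to $P$, and the direction of $P$ is constant. This contradicts the rotation of the eigenvectors. $\square$
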